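# Uniqueness of the symmetric structure of $X+L_\infty$ and $X\cap L_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a separable rearrangement invariant (r.i.) space on $(0,\infty)$, and let $E$ be $X+L_\infty$ or $X\cap L_\infty$. We prove that $E$ and $L_\infty$ are the only nonseparable r.i. spaces on $(0,\infty)$ that embed complementably in $E$. Hence $E$ is not isomorphic to any other r.i. space on $(0,\infty)$. Separability of $X$ cannot be omitted. We also determine all complemented embeddings among the spaces $L_p+L_q$ and $L_p\cap L_q$, and show that $L_1+L_\infty$ is not isomorphic to a dual space.

## 1. Introduction

Astashkin and Maligranda [AM1] proved that $L_p+L_\infty$ and $L_p\cap L_\infty$ are not isomorphic for $1\le p<\infty$, $p\ne2$. They extended this to the pair $X+L_\infty$, $X\cap L_\infty$ for separable $X$ under two extra hypotheses: $X$ has an upper $p$-estimate with $p>2$ or a lower $q$-estimate with $q<2$, and $X[0,1]$ contains a complemented copy of $\ell_2$. In [AM2] they settled the case $p=2$ and deduced that $L_p+L_q\not\simeq L_p\cap L_q$ whenever $p\ne q$. These are the best previous results known to me.

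We remove both extra hypotheses, allow an arbitrary competing r.i. space, and replace isomorphisms by complemented embeddings.

An *r.i. space* is a nonzero real Banach space $F$ of measurable functions on $(0,\infty)$ with two properties:

- if $f\in F$ and $g^*\le f^*$, then $g\in F$ and $\|g\|\le\|f\|$;
- if $0\le f_n\uparrow f\in F$, then $\|f_n\|\to\|f\|$.

This includes all separable symmetric spaces and all symmetric spaces with the Fatou property. Equality of r.i. spaces means equality as sets, with equivalent norms.

**Theorem A.** *Let $X$ be a separable r.i. space, and let $E=X+L_\infty$ or $E=X\cap L_\infty$.*

1. *If a nonseparable r.i. space $F$ is isomorphic to a complemented subspace of $E$, then $F=E$ or $F=L_\infty$.*
2. *Every r.i. space isomorphic to $E$ is equal to $E$.*

In particular, for any separable r.i. spaces $X$ and $Y$, neither of $X+L_\infty$ and $Y\cap L_\infty$ embeds complementably in the other. The one hypothesis on $X$ cannot be dropped.

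**Theorem B.** *There is an r.i. space $X$ with the Fatou property such that $X+L_\infty$ and $X\cap L_\infty$ are different but isomorphic.*

For $1\le a,b\le\infty$, put $Z_{a,b}=L_a+L_b$ if $a\le b$, and $Z_{a,b}=L_a\cap L_b$ if $a\ge b$. Thus $a$ governs the large values of a function and $b$ the small ones.

**Theorem C.** *$Z_{a,b}$ is isomorphic to a complemented subspace of $Z_{c,d}$ if and only if one of the following holds:*

1. *$(a,b)=(c,d)$ or $(a,b)=(c,c)$;*
2. *$1<c<\infty$, and $(a,b)=(c,2)$ or $(a,b)=(2,2)$;*
3. *$a=b=d\in\{2,\infty\}$.*

*Consequently, $Z_{a,b}\simeq Z_{c,d}$ if and only if either $(a,b)=(c,d)$, or $1<a=c<\infty$ and $\{b,d\}=\{a,2\}$.*

The main theorem of [AM2] is the case $(c,d)=(b,a)$ of the last assertion. The separable spaces in this scale were studied in [JMST] and by Dilworth [D1, D2], and I claim no novelty for the last assertion when all exponents are finite.

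Finally, we answer a question from [ALM], repeated as Problem 1 in [AM1].

**Theorem D.** *$L_1+L_\infty$ is not isomorphic to a dual Banach space.*

Our square-function arguments follow the tradition of [LP] and [JMST]. The idea of using properties of $L_\infty$ on sets of finite measure appears in [AM1, AM2].

## 2. Preliminaries

Write $m$ for Lebesgue measure and $\varphi_F(t)=\|\chi_{(0,t)}\|_F$. *Simple* functions have support of finite measure. Infinite sums of functions are taken pointwise. Sets $C_i$ have *overlap at most $L$* if $\sum\chi_{C_i}\le L$ a.e. The $\varepsilon_i$ are independent random signs.

We use the following standard facts [BS, KPS, LT].

- $L_1\cap L_\infty\subset F\subset L_1+L_\infty$ continuously, and $\varphi_F(0+)\|f\|_\infty\le\|f\|_F$ if $\varphi_F(0+)>0$.
- Averaging over finitely many disjoint sets of finite measure is a contraction on $F$.
- If $M\ge1$ and $m(|g|>s)\le M\,m(|f|>s)$ for all $s>0$, then $\|g\|_F\le M\|f\|_F$.
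- $F$ is separable if and only if its norm is absolutely continuous. This holds if and only if $\varphi_F(0+)=0$ and simple functions are dense.

Let $G=\{f\in L_1+L_\infty:f^*(\infty)=0\}$. This is a separable r.i. space, and $F\subset G$ whenever $1\notin F$.

The Paley–Zygmund inequality gives
$$
\mathbb P\Big(\Big|\sum\varepsilon_ia_i\Big|\ge\tfrac12\Big(\sum a_i^2\Big)^{1/2}\Big)\ge\tfrac3{16}.\tag{1}
$$
Krivine's form of Grothendieck's inequality [LT, Theorem 1.f.14] gives, for every operator $U$ between Banach lattices,
$$
\Big\|\Big(\sum|Uf_i|^2\Big)^{1/2}\Big\|\le2\|U\|\,\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|.\tag{2}
$$

An *$\ell_\infty$-sequence* in $F$ is a sequence of disjoint simple functions $u_n\ge0$ with $\sum u_n\in F$, $\|\sum u_n\|_F\le1$ and $\inf\|u_n\|_F>0$.

**Lemma 1.**

(a) *Every nonseparable $F$ contains an $\ell_\infty$-sequence.*

(b) *If bounded functions are not dense in $F$, there is one whose smallest nonzero values tend to $\infty$.*

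(c) *If $F\subset L_\infty$, $1\notin F$, and simple functions are not dense in $F$, there is one with $\|u_n\|_\infty\to0$.*

*Proof.* In each case there are $0\le f\in F$ and sets $\Omega_n\downarrow\emptyset$ with $\inf\|f\chi_{\Omega_n}\|>0$. In (b) we can take $\Omega_n=\{f>n\}$, and in (c) $\Omega_n=\{0<f\le1/n\}$.

By monotone convergence of the norm, there are $n_1<n_2<\cdots$ and simple functions $0\le u_r\le f\chi_{\Omega_{n_r}\setminus\Omega_{n_{r+1}}}$ with $\inf\|u_r\|>0$. In (b) we may take $u_r\ge n_r$ on its support. Now divide by $\|f\|$. ∎

**Lemma 2.** *Suppose $\sum_i|f_i|\in F$, and let $U$ be an operator from $F$ to a separable Banach function lattice $Y$.*

(a) *For pairwise disjoint finite sets $J_n$, we have $\|(\sum_{i\in J_n}|Uf_i|^2)^{1/2}\|_Y\to0$.*

(b) *Suppose $Y=G$ and $|Uf_i|\ge\delta>0$ on sets $A_i$ of finite measure and bounded overlap. Then $\sum m(A_i)<\infty$.*

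*Proof.* (a) By Khintchine's inequality, the $n$th norm is at most $\sqrt2\|Uv_n\|$ for some $v_n=\sum_{J_n}\pm f_i$. The operator $(a_n)\mapsto U(\sum a_nv_n)$ maps $\ell_\infty$ into a separable space, so it is weakly compact by Grothendieck's theorem. The Dunford–Pettis property of $\ell_\infty$ gives $\|Uv_n\|\to0$. See [DU, Chapter VI] for both facts.

(b) Otherwise there are disjoint finite sets $J_n$ with $m(\bigcup_{J_n}A_i)\ge1$, contradicting (a). ∎

### Setting for Theorem A

Let $T:F\to E$ and $R:E\to F$ satisfy
$$RT=\mathrm{Id}_F,\qquad\|T\|\le1,\qquad\|R\|\le K.$$
Whenever we rescale the norm of $F$, we rescale $T$ and $R$ to keep these conditions.

Given disjoint sets $A_i$ of finite positive measure and numbers $\alpha_i>0$, put
$$
e_i=\alpha_i\chi_{A_i},\qquad g_i=Te_i,\qquad \mu_i(h)=\frac1{\alpha_im(A_i)}\int_{A_i}Rh\quad(h\in E).
$$
Then $\mu_i(g_i)=1$. Since $\sum\chi_{A_i}|Rh_i|\le(\sum|Rh_i|^2)^{1/2}$, averaging and (2) give, for finite families $(h_i)$ in $E$,
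$$
\Big\|\sum\mu_i(h_i)e_i\Big\|_F\le2K\Big\|\Big(\sum h_i^2\Big)^{1/2}\Big\|_E.\tag{3}
$$

Given $\delta>0$, say that a set $C$ **carries** the index $i$ if
$$\delta<|g_i|\le1\ \text{ on }C\qquad\text{and}\qquad\mu_i(g_i\chi_C)\ge\tfrac12.$$

**Lemma 3.** *Suppose that finitely many indices $i$ are carried by sets $C_i$ of overlap at most $L$. Then*
$$
\delta\,\big\|\max_i|a_i|\chi_{C_i}\big\|_E\le\Big\|\sum a_ie_i\Big\|_F\le4K\sqrt L\,\big\|\max_i|a_i|\chi_{C_i}\big\|_E.\tag{4}
$$
*If also $\alpha_i=1$ and $M^{-1}\le m(C_i)/m(A_i)\le M$, then the norms of $E$ and $F$ are equivalent on the span of the $\chi_{A_i}$, with constants depending only on $K,\delta,L,M$.*

*Proof.* The left inequality follows from the pointwise bound $\max|a_ig_i|\le\mathbb E|\sum\varepsilon_ia_ig_i|$. The right one is (3) with $h_i=a_ig_i\chi_{C_i}$. For the last assertion, observe that
$$
L^{-1}\sum_{|a_i|>s}m(C_i)\le m\big(\max_i|a_i|\chi_{C_i}>s\big)\le\sum_{|a_i|>s}m(C_i).\qquad∎
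$$

## 3. Proof of Theorem A(1) for intersections

Let $E=X\cap L_\infty$ with the maximum norm. Simple functions are dense in $E$. Normalize $\varphi_F(1)=1$.

**Step 1.** *No $\ell_\infty$-sequence in $F$ admits finite disjoint decompositions $u_n=\sum_iv_{n,i}$ with $\eta_n:=\max_i\|v_{n,i}\|_F\to0$.*

Suppose one does, and put $H_n=(\sum_i|Tv_{n,i}|^2)^{1/2}$. Almost everywhere,
$$\sum_i|Tv_{n,i}|=\max_\pm\Big|T\sum_i\pm v_{n,i}\Big|\le1,\qquad \max_i|Tv_{n,i}|\le\eta_n.$$
Hence $\|H_n\|_\infty\le\sqrt{\eta_n}$. Also $\|H_n\|_X\to0$ by Lemma 2(a). Applying (2) to $R$ gives $\|u_n\|_F\le2K\|H_n\|_E\to0$, a contradiction.

If $\varphi_F(0+)=0$, every $\ell_\infty$-sequence has such decompositions. Lemma 1(a) therefore gives $\varphi_F(0+)>0$, so $F\subset L_\infty$. If $1\in F$, then $F=L_\infty$.

Assume from now on that $1\notin F$. An $\ell_\infty$-sequence with $\|u_n\|_\infty\to0$ also has such decompositions, into pieces supported on sets of measure at most $1$. By Lemma 1(c), simple functions are dense in $F$.

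**Step 2.** *The norms of $E$ and $F$ are equivalent on simple functions.*

Take disjoint sets $A_i$ with $w_i:=m(A_i)=1/i$, and let $e_i=\chi_{A_i}$. Then $|g_i|\le1$. Put
$$\delta=\frac{\varphi_F(0+)}{2K},\qquad C_i=\{|g_i|>\delta\},\qquad h_i=g_i\chi_{C_i},\qquad w_i'=m(C_i)<\infty .$$

Every subsequence of $(e_i)$ has a further subsequence whose sum lies in $F$. So $\|g_i\|_X\to0$ by Lemma 2(a). For large $i$ we thus have $\|g_i-h_i\|_E\le\delta$, and hence
$$\|e_i-Rh_i\|_\infty\le\tfrac12.\tag{5}$$
In particular, $C_i$ carries $i$.

Fix an integer $L\ge1/\delta$. Any $L$ of the sets $A_i$ with $i\ge L$ have total measure at most $1$, so the corresponding $|g_i|$ have sum at most $1$ a.e. After discarding finitely many indices, (5) holds for all $i$ and the $C_i$ have overlap at most $L$.

For every set $\sigma$ of indices,
$$\sum_\sigma w_i<\infty\iff\sum_\sigma w_i'<\infty.\tag{6}$$
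The forward implication is Lemma 2(b) for $T$ and $(e_i)_{i\in\sigma}$. The converse is Lemma 2(b) for $R$ and $(h_i)_{i\in\sigma}$, using (5) and $F\subset G$.

Suppose $\sum\{w_i:w_i'>2^rw_i\}=\infty$ for every $r$. Since $w_i\to0$, we can choose disjoint finite sets $\sigma_r\subset\{i:w_i'>2^rw_i\}$ with $\sum_{\sigma_r}w_i\in[2^{-r},2^{1-r}]$. Their union violates (6). If instead $\sum\{w_i:w_i'<2^{-r}w_i\}=\infty$ for every $r$, the same argument with $\sum_{\sigma_r}w_i\in[1,2]$ violates (6).

Hence for some $M$ the set $\Gamma=\{i:M^{-1}\le w_i'/w_i\le M\}$ satisfies $\sum_\Gamma w_i=\infty$. By Lemma 3, the two norms are equivalent on the linear span of $\{\chi_{A_i}:i\in\Gamma\}$. Since $w_i\to0$, the distribution function of any simple function is within a factor $2$ of that of an element of this span. This proves Step 2.

Simple functions are dense in both spaces, so $F=E$. ∎

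## 4. Proof of Theorem A(1) for sums

Let $E=X+L_\infty$. Normalize $\varphi_X(1)=1$ and use the equivalent norm $\|f\|_E=\|f^*\chi_{(0,1)}\|_X$. Then $\|f\|_E\le\|f\|_\infty$, $\varphi_E(0+)=0$, and $\varphi_E(t)=1$ for $1\le t\le\infty$. Bounded functions are dense in $E$, and $\chi_DE$ is separable when $m(D)<\infty$. Moreover,
$$\|f\|_E\le a\quad\Longrightarrow\quad m(|f|>a)\le1.\tag{7}$$
In this section $\delta=1/L$, where $L\ge2$ is an integer.

### 4.1. Discarding large and small values

**Lemma 4.** *Let $(g_i)$ be a sequence in $E$ whose finite signed sums all have norm at most $1$. Outside a set $D$ of finite measure,*
$$
\sup_i|g_i|\le1,\qquad\#\{i:|g_i|>\delta\}<L,\qquad\sum_ig_i^2\chi_{\{|g_i|\le\delta\}}\le4\delta .
$$

*Proof.* We claim that a finite scalar sequence $(a_i)$ violating one of the three conditions satisfies
$$\mathbb P\Big(\sum\varepsilon_ia_i>1\Big)\ge p:=\tfrac12\big(\tfrac3{32}\big)^{2L}.$$
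For the first two conditions, prescribe one sign or $L$ signs, respectively, and require the remaining sum to be nonnegative.

If the third condition fails, greedily form $2L$ disjoint groups of terms with $|a_i|\le\delta$, each with sum of squares in $(\delta^2,2\delta^2]$. This is possible because $2L\cdot2\delta^2=4\delta$. By (1), each group independently contributes more than $\delta/2$ with probability at least $3/32$. The remaining sum is nonnegative with probability at least $1/2$. This proves the claim.

Let $D_r$ be the set where $(g_i)_{i\le r}$ violates a condition. Fubini's theorem and (7) give $p\,m(D_r)\le1$. The sets $D_r$ increase, and we take $D=\bigcup D_r$. ∎

For a finite family $(e_i)_{i\in J}$ as in Section 2, define
$$
B_i=\{\delta<|g_i|\le1\},\qquad C_i=B_i\cap\Big\{\sum_{j\in J}\chi_{B_j}<L\Big\}\qquad(i\in J).\tag{8}
$$
These sets $C_i$ have overlap less than $L$. Call $J$ **regular** if
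$$\Big\|\Big(\sum_{i\in J}g_i^2\chi_{C_i^c}\Big)^{1/2}\Big\|_E\le3\sqrt\delta.$$

**Lemma 5.** *Suppose $\sum_i e_i$ lies in the unit ball of $F$, and let $J_n$ be disjoint finite sets of indices. Then $J_n$ is regular for all large $n$.*

*Proof.* Take $D$ from Lemma 4. Outside $D$, the set $C_i$ coincides with $\{|g_i|>\delta\}$, so the square function in question is at most $2\sqrt\delta$ there. Its restriction to $D$ tends to $0$ in norm, by Lemma 2(a) applied to $\chi_DT$. ∎

### 4.2. The main step

**Lemma 6.** *Let $(u_n)$ be an $\ell_\infty$-sequence in $F$ with $\|u_n\|_F\ge\gamma>0$. Then some nonzero value $\alpha$ of some $u_n$ satisfies*
$$\alpha\,\sup_t\varphi_F(t)\le M,$$
*where $M$ depends only on $K$ and $\gamma$.*

*Proof.* Choose $\delta=1/L$, then $\tau>0$, and then integers $N\ge L$ and $q$, so that
$$
3\sqrt\delta<\frac\gamma{8K},\qquad
\sqrt L\,\varphi_E(\tau)\le\frac\gamma{8K},\qquad
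4K\sqrt{2N}\le\delta N,\qquad
q\tau\ge2\beta,
$$
where $\beta=2N\cdot2^{N+1}$. The numbers $L$ and $N$ depend only on $K$ and $\gamma$.

*Making copies.* Write $u_n=\sum_{j\in P_n}\alpha_j\chi_{A_j}$, where the $P_n$ are disjoint finite sets, the $A_j$ are disjoint, and $\alpha_j>0$. Choose sets $A_{i,j}$ for $i\ge1$, all pairwise disjoint, with $m(A_{i,j})=m(A_j)$. Put $e_{i,j}=\alpha_j\chi_{A_{i,j}}$ and
$$Q_r=P_{rq+1}\cup\dots\cup P_{(r+1)q}\qquad(r\ge0).$$

There is an $r$ such that $\{i\}\times Q_r$ is regular for every $i$. Otherwise, choose an irregular $\{i(r)\}\times Q_r$ for each $r$. The sum of all the corresponding functions is equimeasurable with $\sum u_n$, which contradicts Lemma 5.

Fix such a set $Q=Q_r$. Let $C_{i,j}$, $j\in Q$, be the sets (8) for the family $\{i\}\times Q$. We write $\iota$ for a pair $(i,j)$.

*Controlling the overlap.* Fix $k$. In steps $i=1,\dots,k$ we maintain a set $\sigma$ of *active* indices, initially empty, and sets $C'_\iota\subset C_\iota$. After each step, every active $\iota$ will be carried by $C'_\iota$, and the sets of the active indices will have overlap less than $N$.

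At step $i$, put $C'_{i,j}=C_{i,j}$ for $j\in Q$, and activate those $(i,j)$ that are carried by these sets. The active sets now have overlap less than $2N$. By (4),
$$\Big\|\sum_{\iota\in\sigma}e_\iota\Big\|_F\le4K\sqrt{2N}\le\delta N.$$
Let $H$ be the set of points lying in at least $N$ active sets. At each point of $H$, the probability that $|\sum_\sigma\varepsilon_\iota g_\iota|>\delta N$ is at least $2^{-N-1}$. By (7) and Fubini's theorem, $m(H)\le2^{N+1}$.

Remove $H$ from every active set, and deactivate the indices that are no longer carried. Inactive indices and their sets are never changed again. The measures removed in this step sum to at most $2N\,m(H)\le\beta$.

*Counting survivors.* After $k$ steps,
$$\sum_\iota m(C_\iota\setminus C'_\iota)\le k\beta .$$
There are $kq$ groups $\Gamma=\{i\}\times P_n$ with $i\le k$ and $P_n\subset Q$. At least $kq/2$ of them satisfy $\sum_\Gamma m(C_\iota\setminus C'_\iota)\le\tau$.

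For such a group, put $h_\iota=g_\iota\chi_{(C'_\iota)^c}$. Regularity gives
$$
\Big\|\Big(\sum_\Gamma h_\iota^2\Big)^{1/2}\Big\|_E\le3\sqrt\delta+\sqrt L\,\varphi_E(\tau)<\frac\gamma{4K}.
$$
If $\Gamma$ had no active index, then $\mu_\iota(h_\iota)>1/2$ for all $\iota\in\Gamma$. By (3) we would get $\|u_n\|_F=\|\sum_\Gamma e_\iota\|_F<\gamma$, which is false.

So at least $kq/2$ indices remain active, and some $j\in Q$ occurs in at least $kq/(2|Q|)$ of them. By (4),
$$\alpha_j\,\varphi_F\Big(\frac{kq\,m(A_j)}{2|Q|}\Big)\le4K\sqrt N .$$
The finite set $Q$ does not depend on $k$, so one $j$ works for infinitely many $k$. Take $M=4K\sqrt N$. ∎

By Lemmas 1(a) and 6, $\varphi_F$ is bounded. Also, bounded functions are dense in $F$: otherwise a sufficiently late tail of the sequence in Lemma 1(b) would contradict Lemma 6.

Rescale so that $\sup\varphi_F=1$. Then $\|f\|_F\le\|f\|_\infty$ for bounded $f\in F$.

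### 4.3. The space $F$ contains the constants

Suppose $1\notin F$. Then $F\subset G$, so bounded elements of $F$ are uniform limits of simple functions. Thus simple functions are dense in $F$, and nonseparability forces $\varphi_F(0+)>0$.

Take disjoint $e_i=\chi_{A_i}$ with $m(A_i)=1/i$. Their finite signed sums have norm at most $1$. Choose $\delta=1/L\le\varphi_F(0+)/(4K)$, take $D$ from Lemma 4, and put
$$h_i=g_i\chi_{\{|g_i|>\delta\}\setminus D}.$$
Then $\sum|h_i|\le L$, so this sum belongs to $E$.

Every subsequence of $(e_i)$ has a further subsequence with sum in $F$, so $\|g_i\chi_D\|_E\to0$ by Lemma 2(a). For large $i$ we get $\|g_i-h_i\|_E\le2\delta$, and hence $\|e_i-Rh_i\|_\infty\le1/2$. Lemma 2(b), applied to $R$ and $(h_i)$, gives $\sum1/i<\infty$, a contradiction.

Thus $1\in F$, and $\|1\|_F=1$.

### 4.4. Identifying the norm

If $\varphi_F(0+)>0$, then $F=L_\infty$. Assume that $\varphi_F(0+)=0$. Choose $\delta=1/L$, an integer $s\ge8$, and $c>0$ such that
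$$
6K\sqrt\delta\le\tfrac14\varphi_F(1),\qquad\varphi_F(1/s)<\delta,\qquad4K\sqrt L\,\varphi_E(c)<\varphi_F(1/s).
$$

Let $k$ be any multiple of $4s$. Partition $(0,\infty)$ into consecutive intervals $A_i$ of length $1/k$, and let $e_i=\chi_{A_i}$. By Lemma 5, the set $J$ of the $k$ indices belonging to some interval $(n,n+1)$ is regular. Let $C_i$ be the sets (8). Averaging over $(n,n+1)$ and using (3) gives
$$\frac{\varphi_F(1)}k\sum_{i\in J}|\mu_i(g_i\chi_{C_i^c})|\le6K\sqrt\delta\le\tfrac14\varphi_F(1).$$
Therefore $C_i$ carries $i$ for at least $k/2$ indices.

For any set $\sigma$ of $k/s$ such indices, (4) gives
$$
\delta\,\varphi_E\Big(m\Big(\bigcup_\sigma C_i\Big)\Big)\le\varphi_F(1/s)\le4K\sqrt L\,\varphi_E\Big(m\Big(\bigcup_\sigma C_i\Big)\Big).
$$
Hence $c\le m(\bigcup_\sigma C_i)\le1$, and so $c\le\sum_\sigma m(C_i)\le L$.

Among the carried indices, discard the $k/s$ with largest $m(C_i)$ and the $k/s$ with smallest $m(C_i)$. At least $k/4$ indices remain, and they satisfy
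$$cs\le m(C_i)/m(A_i)\le Ls.$$
By Lemma 3 and rearrangement invariance, the norms of $E$ and $F$ are equivalent on step functions supported in $(0,1/4)$ with step $1/k$. The constants do not depend on $k$.

Both fundamental functions tend to $0$ at $0$, so the equivalence extends by approximation to bounded decreasing functions on $(0,1/4)$. For $W=E$ or $W=F$ we have
$$
\|f\|_W\le\|f^*\chi_{(0,1/4)}\|_W+f^*(1/4)\le\Big(1+\frac1{\varphi_W(1/4)}\Big)\|f^*\chi_{(0,1/4)}\|_W .
$$
So the two norms are equivalent on $L_\infty$, which is dense in both spaces. Hence $F=E$. ∎

**Proof of Theorem A(2).** The space $E$ is a nonseparable r.i. space, and $E\ne L_\infty$ because $X$ is separable. By part (1), it suffices to show $E\not\simeq L_\infty$.

Both $L_1+L_\infty$ and $L_1\cap L_\infty$ contain complemented copies of $L_\infty\simeq\ell_\infty$. If $E\simeq L_\infty$, part (1) would make $E$ equal to both of them, which is impossible. ∎

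## 5. Proof of Theorem B

We combine two classical ideas: Johnson's universal $\ell_\infty$-sums [J], and Lindenstrauss's complemented embedding of unconditional structures in symmetric ones [L].

Choose finite-dimensional spaces $V_n$ with normalized $1$-unconditional bases so that every such space is $2$-isomorphic to some $V_n$, and each $V_n$ is repeated infinitely often. Put $U=(\bigoplus V_n)_{\ell_\infty}$. Then $U\simeq\ell_\infty(U)$. We view $U$ as a sequence lattice. It has the Fatou property and satisfies $\|a\|_\infty\le\|a\|_U\le\|a\|_1$.

*Every r.i. space $W$ with the Fatou property embeds complementably in $U$.* Let $P_n$ average over the dyadic intervals of length $2^{-n}$ in $(0,n)$ and vanish outside $(0,n)$. The space $Y=(\bigoplus P_nW)_{\ell_\infty}$ embeds complementably in $U$, and $f\mapsto(P_nf)$ is a contraction from $W$ to $Y$.

To construct a left inverse, fix a free ultrafilter $\mathcal U$. Send $(f_n)\in Y$ to the order continuous component of the functional
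$$h\mapsto\lim_{\mathcal U}\int f_nh$$
on the Köthe dual $W'$. This defines a contraction into $W''=W$. If $f_n=P_nf$, the functional agrees with $h\mapsto\int fh$ on the order dense ideal of bounded functions with bounded support. Its order continuous component is therefore $f$.

By Pełczyński's decomposition method, every such $W$ that contains a complemented copy of $U$ is isomorphic to $U$.

*Construction of $X$.* Regard $\widetilde U=U\oplus_\infty U$ as a lattice on $\mathbb Z\setminus\{0\}$, with one summand on the positive integers and one on the negative integers. Put $t_j=4^{j|j|}$ and
$$\|f\|_X=\Big\|\Big(t_j^{-1/2}\int_0^{t_j}f^*\Big)_{j\ne0}\Big\|_{\widetilde U}.$$
This defines an r.i. space with the Fatou property.

Take disjoint sets $A_j$ with $m(A_j)=t_j$, and let $b_j=t_j^{-1/2}\chi_{A_j}$. The number $t_i^{-1/2}\int_0^{t_i}b_j^*$ equals $1$ if $i=j$, and is at most $2^{-|i|-|j|}$ otherwise. Hence
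$$\Big\|\sum a_jb_j\Big\|_X\le\|a\|_{\widetilde U}+4\|a\|_\infty\le5\|a\|_{\widetilde U}.$$
The contraction $f\mapsto(t_j^{-1/2}\int_{A_j}f)_j$ is a left inverse of $a\mapsto\sum a_jb_j$.

Sums over $j>0$ are bounded by $\|a\|_\infty$, so they form a complemented copy of $U$ in $X\cap L_\infty$. Sums over $j<0$ are supported on a fixed set of measure less than $1$, on which $X$ and $X+L_\infty$ coincide. They form a complemented copy of $U$ in $X+L_\infty$.

Both spaces have the Fatou property, so both are isomorphic to $U$. They are different because $X$ contains the unbounded function $\sum_{j<0}j^{-2}b_j$. ∎

## 6. Proof of Theorem C

Up to equivalence of norms, $Z_{c,d}$ is an Orlicz space $L_\Phi$, where $\Phi$ may vanish near $0$ or take the value $\infty$ (see [AM2, §3]). Its fundamental function is equivalent to
$$\psi(t)=t^{1/c}\quad(t\le1),\qquad\psi(t)=t^{1/d}\quad(t\ge1).$$
Let $\Phi^*$ be the complementary function. For the Luxemburg norms,
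$$\|h\|_{\Phi^*}\le\sup_{\|f\|_\Phi\le1}\int fh\le2\|h\|_{\Phi^*}.$$

The following finite-dimensional argument treats all exponents at once.

**Proposition 7.** *If $Z_{a,b}$ embeds complementably in $Z_{c,d}$, then*
$$(a,b)\in\{(c,c),(c,d),(c,2),(d,d),(d,2),(2,2)\}.$$

*Proof.* Let $k=4^r$. All constants below are independent of $r$. Let $V\subset Z_{a,b}$ be spanned by the indicators of $k$ disjoint sets of measure $k^{-1/2}$, and put $\lambda(n)=\varphi_{Z_{a,b}}(nk^{-1/2})$. A signed sum of $n$ basis vectors has norm $\lambda(n)$. By averaging, a signed sum of $n$ coordinate functionals has norm at most $n/\lambda(n)$.

The identity of $V$ factors through $L_\Phi$ with uniformly bounded norms. After a small perturbation, the image of $V$ lies in the span of finitely many disjoint indicators. Sets of infinite measure occur only if $d=\infty$. In that case, replacing each of them by a subset of measure $1$ preserves the equivalent norm $\|f^*\chi_{(0,1)}\|_{L_c}$ on this span.

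Composing the left inverse with the averaging projection onto this span, we obtain simple functions $g_i,h_i$, $1\le i\le k$, such that $\int g_ih_i=1$ and
$$
\Big\|\sum\xi_ig_i\Big\|_\Phi\le C\lambda(n),\qquad\Big\|\sum\xi_ih_i\Big\|_{\Phi^*}\le\frac{Cn}{\lambda(n)}\qquad(\xi\in\Xi_n).
$$
Here $\Xi_n\subset\{-1,0,1\}^k$ is the set of vectors with exactly $n$ nonzero entries. We give it the uniform probability.

*Choosing one point.* Let $\Lambda=\{1,2,4,\dots,k\}$ and $\ell=|\Lambda|=2r+1$. Put $w=\frac1k\sum|g_ih_i|$ and
$$
\Theta=\sum_{n\in\Lambda}\mathbb E_{\xi\in\Xi_n}\Big[\Phi\Big(\frac{|\sum\xi_ig_i|}{C\lambda(n)}\Big)+\Phi^*\Big(\frac{\lambda(n)|\sum\xi_ih_i|}{Cn}\Big)\Big].
$$
Then $\int\Theta\le2\ell$ and $\int w\ge1$. So there is a point at which $w>0$ and $\Theta\le2\ell w$. From now on, $g_i,h_i,w$ denote the values at that point.

The term $n=1$ and Young's inequality give
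$$\max|g_i|\cdot\max|h_i|\le2C^2k\ell w.$$
The indices with $|g_ih_i|\ge w/2$ contribute at least $kw/2$ to $\sum|g_ih_i|$. For these indices, $|g_i|$ and $|h_i|$ are within a factor $4C^2k\ell$ of their respective maxima. They therefore fall into $O(\ell^2)$ dyadic classes. Hence there are $x,y>0$ and a set $\sigma$ of $N\ge1$ indices with
$$|g_i|\ge x,\quad|h_i|\ge y\quad(i\in\sigma),\qquad Nxy\gtrsim kw/\ell^2.\tag{9}$$

*Recovering $\lambda$.* Fix $n\in\Lambda$ and put
$$z=nN/k,\qquad \theta=\min(1,z),\qquad\rho=\max(1,\sqrt z).$$
For $\xi\in\Xi_n$, the integer $\nu=|\sigma\cap\operatorname{supp}\xi|$ satisfies $\mathbb E\nu=z$ and $\mathbb E\nu^2\le z+z^2$. By Paley–Zygmund, $\nu>z/2$ with probability at least $\theta/8$, and on this event $\nu\ge\rho^2/2$.

Conditioning on the support and using (1), we get $|\sum\xi_ig_i|\ge x\rho/3$ with probability at least $\theta/50$. The same holds with $h_i,y$ in place of $g_i,x$. Since $\Theta\le2\ell w$, convexity yields
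$$
\Phi\Big(\frac{x\rho}{300C\ell\lambda(n)}\Big)\le\frac w\theta,\qquad
\Phi^*\Big(\frac{y\rho\lambda(n)}{300C\ell n}\Big)\le\frac w\theta .
$$
In terms of fundamental functions, this gives
$$x\rho\,\psi(\theta/w)\lesssim\ell\lambda(n),\qquad y\rho\,\frac{\theta/w}{\psi(\theta/w)}\lesssim\frac{\ell n}{\lambda(n)}.$$
Using $\rho^2\theta=z$ and (9), we conclude that
$$
\ell^{-1}x\rho\,\psi(\theta/w)\lesssim\lambda(n)\lesssim\ell^3x\rho\,\psi(\theta/w)\qquad(n\in\Lambda).\tag{10}
$$

*Comparing slopes.* Put $n=k^s$ with $0\le s\le1$. The function $s\mapsto\log_k(x\rho\,\psi(\theta/w))$ is continuous and piecewise linear. It has slopes $1/c$, $1/d$, $1/2$ on three consecutive intervals, some of which may be degenerate.

As $r\to\infty$, the function $\log_k\lambda(k^s)$ converges uniformly to a function with slope $1/a$ on $(0,\frac12)$ and slope $1/b$ on $(\frac12,1)$. By (10), the two functions differ by $O(\log\ell/\log k)$ on a grid of mesh $1/(2r)$. Pass to a subsequence along which the breakpoints converge. The limits coincide, so $a$ and $b$ occur in this order in the list $c,d,2$, with repetition allowed. ∎

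We also need the following known results.

- **(K1)** $Z_{c,2}\simeq L_c$ for $1<c<\infty$ ([JMST]; [LT, Theorem 2.f.1]).
- **(K2)** If $d\ne2$ and $L_d$ embeds complementably in a reflexive Orlicz space $L_\Phi(0,\infty)$, then $L_\Phi(0,1)=L_d(0,1)$ ([JMST, Theorem 7.1]; [LT, Corollary 2.e.14(ii)]).
- **(K3)** For $1\le d<\infty$, $d\ne2$, the space $L_d\cap L_\infty$ contains no complemented copy of $\ell_2$ or of $L_d$ [AM1]. By duality, the same is true of $L_1+L_d$ for $1<d<\infty$, $d\ne2$.
- **(K4)** $L_1$, $L_\infty$ and $L_1+L_\infty$ have the Dunford–Pettis property [KM], so they contain no complemented copy of $\ell_2$.

**Sufficiency.** Restriction to $(0,1)$ and averaging over unit intervals give complemented copies of $L_c$ and $\ell_d$ in $Z_{c,d}$. This gives cases 1 and 3, since $\ell_2\simeq L_2$ and $\ell_\infty\simeq L_\infty$. Case 2 follows from (K1) and the complementation of the Rademacher span in $L_c$.

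**Necessity.** We go through the list in Proposition 7. The pairs $(c,c)$ and $(c,d)$ are case 1.

Suppose $(a,b)$ is $(c,2)$ or $(2,2)$. If $1<c<\infty$, this is case 2. If $c\in\{1,\infty\}$, then $Z_{c,d}$ contains a complemented $\ell_2$, so $d=2$ by (K3) and (K4). This is case 1 or 3.

It remains to consider $(d,d)$ and $(d,2)$ with $d\notin\{c,2\}$. If $d=\infty$, the first pair is case 3 and the second is excluded by Theorem A. If $d<\infty$, either pair gives a complemented copy of $L_d$ in $Z_{c,d}$. This is impossible:

- for $c\in\{1,\infty\}$, by (K3);
- for $1<c,d<\infty$, by (K2);
- for $1<c<\infty$ and $d=1$, because $L_1\cap L_c$ is a separable dual space and so does not contain $L_1$. Its predual is the closure of the simple functions in $L_{c'}+L_\infty$, where $1/c+1/c'=1$.

**Isomorphisms.** Suppose $Z_{a,b}\simeq Z_{c,d}$ and $(a,b)\ne(c,d)$. Applying the criterion in both directions, each pair has the form $(p,p)$, or $(p,2)$ with $1<p<\infty$. By (K1), $L_a\simeq L_c$, so $a=c$. Since $b\ne d$, we get $1<a<\infty$ and $\{b,d\}=\{a,2\}$. The converse is (K1). ∎

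## 7. Proof of Theorem D

First, every operator $Q:L_1+L_\infty\to\ell_1(\Gamma)$ has separable range. Indeed, $Q(L_1)$ is separable. Since $\ell_1(\Gamma)$ contains no copy of $c_0$, the restriction $Q|_{L_\infty}$ is weakly compact by Pełczyński's theorem [DU, Chapter VI]. By the Schur property it is compact, so $Q(L_\infty)$ is separable too.

Now suppose $L_1+L_\infty\simeq Y^*$. The Hagler–Stegall theorem [HS, Theorem 1], also used in [AM1], says that $Y^*$ contains a complemented copy of $L_1$ if and only if $Y$ contains a copy of $(\bigoplus\ell_\infty^n)_{\ell_1}$. Since $L_1(0,1)$ is complemented in $L_1+L_\infty$, it follows that $(\bigoplus\ell_1^n)_{\ell_\infty}$ is a quotient of $L_1+L_\infty$.

For a free ultrafilter $\mathcal U$, the operator
$$(a^n)_n\longmapsto w^*\text{-}\lim_{\mathcal U}\sum_{j=1}^na_j^n\,\delta_{j/n}$$
maps $(\bigoplus\ell_1^n)_{\ell_\infty}$ onto $C[0,1]^*$, because every measure is the weak* limit of its discretizations. Taking atomic parts maps $C[0,1]^*$ onto the nonseparable space $\ell_1([0,1])$. This contradicts the first paragraph. ∎

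## References

[ALM] S. V. Astashkin, K. Leśnik, L. Maligranda, *Isomorphic structure of Cesàro and Tandori spaces*, arXiv:1512.03336.

[AM1] S. V. Astashkin, L. Maligranda, *$L_p+L_\infty$ and $L_p\cap L_\infty$ are not isomorphic for all $1\le p<\infty$, $p\ne2$*, Proc. Amer. Math. Soc. 146 (2018), 2181–2194; arXiv:1704.01717.

[AM2] S. V. Astashkin, L. Maligranda, *$L_p+L_q$ and $L_p\cap L_q$ are not isomorphic for all $1\le p,q\le\infty$, $p\ne q$*, C. R. Math. 356 (2018), 661–665; arXiv:1804.03469.

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[D1] S. J. Dilworth, *Intersection of Lebesgue spaces $L_1$ and $L_2$*, Proc. Amer. Math. Soc. 103 (1988), 1185–1188.

[D2] S. J. Dilworth, *A scale of linear spaces related to the $L_p$ scale*, Illinois J. Math. 34 (1990), 140–158.

[DU] J. Diestel, J. J. Uhl, *Vector Measures*, Amer. Math. Soc., 1977.

[HS] J. Hagler, C. Stegall, *Banach spaces whose duals contain complemented subspaces isomorphic to $C[0,1]^*$*, J. Funct. Anal. 13 (1973), 233–251.

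[J] W. B. Johnson, *A complementary universal conjugate Banach space and its relation to the approximation problem*, Israel J. Math. 13 (1972), 301–310.

[JMST] W. B. Johnson, B. Maurey, G. Schechtman, L. Tzafriri, *Symmetric structures in Banach spaces*, Mem. Amer. Math. Soc. 19 (1979), no. 217.

[KM] A. Kamińska, M. Mastyło, *The Dunford–Pettis property for symmetric spaces*, Canad. J. Math. 52 (2000), 789–803.

[KPS] S. G. Krein, Yu. I. Petunin, E. M. Semenov, *Interpolation of Linear Operators*, Amer. Math. Soc., 1982.

[L] J. Lindenstrauss, *A remark on symmetric bases*, Israel J. Math. 13 (1972), 317–320.

[LP] J. Lindenstrauss, A. Pełczyński, *Absolutely summing operators in $\mathcal L_p$-spaces and their applications*, Studia Math. 29 (1968), 275–326.

[LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II: Function Spaces*, Springer, 1979.
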